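\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\cost}{cost}
\newcommand{\gain}{\mathrm{gain}}
\newcommand{\loss}{\mathrm{loss}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kmp}{\texttt{$k$-means++}}
\newcommand{\ls}{\texttt{LocalSearch++}}
\allowdisplaybreaks

\title{\kmp: exactly how much a few more steps yield}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

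\begin{abstract}
Choo, Grunau, Portmann and Rozho\v{n} (ICML 2020) proved that \kmp{} followed by $\eps k$ steps of the local search of Lattanzi and Sohler (ICML 2019) is an $O(1/\eps^3)$-approximation for $k$-means clustering with high probability.
We determine the trade-off up to an additive constant.
For every $k$ and every number $\eps k\ge1$ of steps, the worst-case expected approximation ratio is $2W(1/\eps)\pm O(1)$, where $W$ is the Lambert function.
For small $\eps$, this is $2\ln(1/\eps)-2\ln\ln(1/\eps)\pm O(1)$.
We also prove a tail bound whose exponent is optimal up to a constant factor; for constant $\eps$, it gives the same ratio with probability $1-\exp(-\Omega(k))$.
The results hold as well for \kmp{} with $\eps k$ extra centers, where the leading constant was known to lie between $2$ and $2.62$.
\end{abstract}

\section{Introduction}

In $k$-means clustering, the input is a finite set $P\subseteq\mathbb R^d$ and an integer $k$, and one looks for a set $C\subseteq\mathbb R^d$ of $k$ centers that minimizes
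\[
\cost(P,C)=\sum_{p\in P}\min_{c\in C}\|p-c\|^2 .
\]
We write $\OPT$ for the minimum.
The problem is hard to approximate within some constant larger than one \cite{ACKS}.
It is usually attacked with Lloyd's heuristic \cite{Lloyd}, which inherits whatever guarantee its initial centers have.

The standard way to choose these centers is the \kmp{} algorithm of Arthur and Vassilvitskii \cite{AV} (Algorithm~\ref{alg:kmp}), whose expected approximation ratio is $\Theta(\log k)$ in the worst case.
Lattanzi and Sohler \cite{LS} continue it with a local search, called \ls{} (Algorithm~\ref{alg:ls}), and show that $O(k\log\log k)$ steps bring the expected ratio down to a constant.
Choo, Grunau, Portmann and Rozho\v{n} \cite{CGPR} proved that fewer steps are enough: if $0<\eps\le1$ and $k=\Omega(\eps^{-20})$, then after $\eps k$ steps the ratio is at most $10^{30}/\eps^3$ with probability $1-\exp(-\Omega(k^{0.1}))$.
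To our knowledge, this is still the best dependence on $\eps$ known for the algorithm.
It improves on the order of the seeding guarantee only when the number of steps exceeds $k/\log^{1/3}k$.

\begin{algorithm}[t]
\caption{\kmp{} seeding}\label{alg:kmp}
\begin{algorithmic}[1]
\STATE Let $C$ consist of one uniformly random point of $P$.
\WHILE{$|C|<k$}
\STATE Draw $p\in P$ with probability $\cost(p,C)/\cost(P,C)$ and insert it into $C$.
\ENDWHILE
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[t]
\caption{One step of \ls}\label{alg:ls}
\begin{algorithmic}[1]
\STATE Draw $p\in P$ with probability $\cost(p,C)/\cost(P,C)$ and insert it into $C$.
\STATE Discard the $c\in C$ that minimizes $\cost(P,C\setminus\{c\})$, preferring $c=p$ in a tie.
\end{algorithmic}
\end{algorithm}

\subsection{Our contribution}

We find the approximation ratio after any number $\ell\ge1$ of steps, up to an additive constant.
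For $x>0$, let $W(x)$ be the positive solution of $We^W=x$.
Then $W(x)\le\ln(1+x)$, and $W(x)=\ln x-\ln\ln x+o(1)$ as $x\to\infty$.
All constants hidden in asymptotic notation are absolute.

\begin{theorem}[Main theorem]\label{thm:main}
There is a constant $c_0>0$ such that the following holds for all $k,\ell\ge1$ and every input $P$.
Let $w=W(k/\ell)$, and let $C$ be the result of Algorithm~\ref{alg:kmp} and $\ell$ subsequent steps of Algorithm~\ref{alg:ls}. Then
\begin{enumerate}
\item[(a)] $\E[\cost(P,C)]\le(2w+O(1))\cdot\OPT$;
\item[(b)] $\P\big[\cost(P,C)>t\,(2w+10^5)\cdot\OPT\big]\le2\ell\,t^{-c_0\ell}$ for every $t\ge1$.
\end{enumerate}
\end{theorem}

To compare with \cite{CGPR}, take $\ell=\eps k$ and $t=1+1/(w+1)$.
The ratio $10^{30}/\eps^3$ becomes $2W(1/\eps)+3\cdot10^5$, and the failure probability becomes $2\eps k\cdot\exp(-c_0\eps k/(w+2))$.
This is $\exp(-\Omega(k))$ for constant $\eps$, and $\exp(-\Omega(k^{0.95}/\log k))$ throughout the range $k=\Omega(\eps^{-20})$.
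No relation between $k$ and $\eps$ is needed any more.
Both parts of the theorem are tight.

\begin{theorem}\label{thm:lower}
Let $k,\ell\ge1$, and let $w$ and $C$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item[(a)] There is an input on which $\cost(P,C)/\OPT$ is at least $2w-10$, both in expectation and with probability at least $1-3e^{-\ell/w}$.
\item[(b)] For every $t\ge1$, there is an input on which $\cost(P,C)/\OPT\ge t\,(2w-10)$ with probability at least $t^{-18\ell}/10$.
\end{enumerate}
\end{theorem}

Our proofs also cover the variant that never discards a center.

\begin{corollary}\label{cor:over}
Theorems~\ref{thm:main} and~\ref{thm:lower} also hold if $C$ is the set of the first $k+\ell$ centers sampled by \kmp{}, with $\OPT$ still the optimum for $k$ centers.
\end{corollary}

Thus, in the worst case and up to an additive constant, $\ell$ swaps are worth as much as $\ell$ extra centers.

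\subsection{Related Work}

For the seeding alone, the upper bound $8(\ln k+2)$ of \cite{AV} was lowered to $5(\ln k+2)$ by Makarychev, Reddy and Shan \cite{MRS}.
Reddy \cite{Reddy} recently found the exact expected ratio, which lies between $2\ln k+2$ and $2\ln k+4$.
By Theorem~\ref{thm:main}, one local search step already lowers it by $2\ln\ln k-O(1)$.

Sampling $k+\ell$ centers was studied by Aggarwal, Deshpande and Kannan \cite{ADK}, by Wei \cite{Wei}, and in \cite{MRS}, where the expected ratio is bounded by $5\ln(k/\ell)+O(1)$ for $\ell\le k$.
The strongest bounds are due to Kaplan and Naori \cite{KN}, who identified the role of the Lambert function.
They place the expected ratio between $2B_{k,\ell}$ and $\frac{3+\sqrt5}{2}B_{k,\ell}\approx2.618\,B_{k,\ell}$, for an explicit $B_{k,\ell}=W(k/\ell)\pm O(1)$.
Corollary~\ref{cor:over} shows that their lower bound is correct up to an additive constant, and adds a tail bound.
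All these analyses use that a sampled center stays in the solution, which fails for \ls{}.

Local search for $k$-means goes back to Kanungo et al.\ \cite{Kanungo}.
Beretta, Cohen-Addad, Lattanzi and Parotsidis \cite{BCLP} showed that \ls{} reaches a ratio below $26.64$ with constant probability after $O(k\log\log k)$ steps, and obtained smaller constants by swapping several centers at once.
These results concern the constant reached in the long run, which we do not improve.

\subsection{Our method, in a nutshell}

We run the seeding in continuous time, as in the exponential race of \cite{MRS}, and scale the input so that $\OPT=1$.
Suppose that the seeding ends at time $\tau$.
We show that it leaves at most about $2\tau$ optimal clusters without a good center, and that its cost is then at most about $2\ln(k/\tau)$.
The factor $2$ rests on an idea due to Reddy \cite{Reddy}: a badly placed first center of a cluster tends to be corrected by a later sample.
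We express this idea as a potential function that also controls exponential moments.

As observed in \cite{CGPR}, local search is fast when few clusters are badly served.
We show that $\ell\le\tau$ steps remove a fraction $\Omega(\ell/\tau)$ of the cost.
The product $2\ln(k/\tau)\,(1-\Omega(\ell/\tau))$ is largest for $\tau=\Theta(\ell w)$, where it equals $2w\pm O(1)$.

Two more ingredients are needed for the whole range of parameters.
For large $t$, we prove that if $m$ centers are missing, then $O(m)$ steps reduce the approximation ratio by a \emph{power} of its current value.
For very small $\ell$, concentration is too weak to give part (a), and we bound the expectation directly by a refinement of Dasgupta's potential argument \cite{Dasgupta}.

Section~\ref{sec:prelim} fixes the notation.
Section~\ref{sec:analysis} contains the main lemmas, and the longer calculations are in Appendix~\ref{app}.

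\section{Preliminaries}\label{sec:prelim}

We assume $|P|>k$, since otherwise the seeding reaches cost zero, and in the upper bounds we scale $P$ so that $\OPT=1$.
We write $\cost(C)$ for $\cost(P,C)$, $d(x,C)$ for the distance from $x$ to $C$, and $B(x,r)$ for the closed ball of radius $r$ around $x$.
Braces around singletons are omitted, $x^+=\max\{x,0\}$, and $\ln^+x=(\ln x)^+$.
A point drawn with probability proportional to its cost is a \emph{$D^2$-sample}.
The output of the seeding is $C_0$, and $C_i$ is the solution after $i$ local search steps.
Note that $\cost(C_i)$ is nonincreasing in $i$.

Fix an optimal partition of $P$ into $k$ nonempty \emph{clusters}.
For a cluster $Q$ with centroid $\mu_Q$, a point $x\in Q$ and a set $C\subseteq P$, put
\[
o_Q=\cost(Q,\mu_Q),\qquad b(x)=|Q|\cdot\|x-\mu_Q\|^2,\qquad b_Q(C)=\min_{z\in C\cap Q}b(z),
\]
where the minimum of the empty set is $\infty$.
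Thus $\sum_Qo_Q=1$, and the average of $b$ over $Q$ is $o_Q$.
The usual centroid identity reads
\begin{equation}\label{eq:centroid}
\cost(Q,x)=o_Q+b(x)\qquad\text{for }x\in Q.
\end{equation}
A cluster is \emph{covered} if it contains a center.
A seeding step is a \emph{miss} if it samples from a covered cluster.
At the end of the seeding, the number of misses equals the number of uncovered clusters.
We use two known facts.

\begin{lemma}[\cite{AV}]\label{lem:av}
We have $\E[\cost(C_0)]\le8(\ln k+2)$.
Moreover, if $p$ is a $D^2$-sample with respect to any nonempty $C$, then $\E[\cost(Q,C\cup p)\mid p\in Q]\le8o_Q$ for each cluster $Q$.
\end{lemma}

The next lemma is a form of the standard sampling lemma (compare \cite{ADK,LS,CGPR}).

\begin{lemma}\label{lem:outlier}
Let $p$ be a $D^2$-sample with respect to $C$, let $Q$ be its cluster, and let $\beta\ge1$.
Then $\P[b(p)>\beta o_Q]\le2/\beta+4/\cost(C)$.
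\end{lemma}
\begin{proof}
Fix a cluster $Q$ and $x\in Q$.
Averaging $\cost(x,C)\le2\cost(y,C)+2\|x-y\|^2$ over $y\in Q$ gives $\cost(x,C)\le2(\cost(Q,C)+o_Q+b(x))/|Q|$.
At most $|Q|/\beta$ points of $Q$ have $b(x)>\beta o_Q$, so they cost at most $2\cost(Q,C)/\beta+4o_Q$ together.
Sum over $Q$ and divide by $\cost(C)$.
\end{proof}

We measure in two ways how many centers a solution lacks.
The first is an aggregate version of the settled clusters of \cite{CGPR}.

\begin{definition}[Settled and repairable]
A set $C\subseteq P$ is \emph{$(m,A)$-settled} if one can exclude at most $m$ clusters so that the remaining ones satisfy $\sum_Qb_Q(C)\le A$.
It is \emph{$(m,A)$-repairable} if there is a \emph{repair set} $S\subseteq\mathbb R^d$ with $|S|\le m$ and $\cost(C\cup S)\le A$.
\end{definition}

\begin{observation}\label{obs:repair}
An $(m,A)$-settled set is $(m,A+1)$-repairable, using the centroids of the excluded clusters.
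If $C_i$ is $(m,A)$-repairable, then $C_{i+j}$ is $(m+j,A)$-repairable, since the discarded centers can be added to the repair set.
\end{observation}

\section{Analysis}\label{sec:analysis}

We first study the seeding, then one step of \ls{}, and then sequences of steps.

\subsection{Structural analysis}

We start with a potential function for one cluster $Q$; write $o=o_Q$.
It has a parameter $\zeta\in[0,1/2]$, which is zero except in the proof of Theorem~\ref{thm:main}(a).
Let $\kappa=1/(1-\zeta^2)$, so that $\kappa\le1+2\zeta^2$.

Call $x\in Q$ \emph{inner} if $b(x)\le o$, and \emph{outer} otherwise.
Let $\omega(x)=(1-b(x)/o)^+$, or $\omega(x)=0$ if $o=0$.
Let $\lambda(x)=\sum_{y\in Q}\omega(y)\|x-y\|^2$ for outer $x$, and $\lambda(x)=0$ for inner $x$.
For $\sigma\ge0$, define
\[
v_x(\sigma)=\frac{\kappa\,(b(x)-o)\,\sigma}{1+\lambda(x)\sigma/(2-2\zeta)},
\qquad
v_Q(C,\sigma)=\min\Big\{1,\ \min_{z\in C\cap Q}v_z(\sigma)\Big\}.
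\]
Informally, $2o\sigma+v_Q(C,\sigma)$ bounds the expected number of further centers that $Q$ receives in $\sigma$ units of time.
Each $v_x$ is concave, with $v_x(0)=0$, $v_x'\ge-\kappa o$ and $v_x(\sigma)\le\kappa(b(x)-o)\sigma$.
The last inequality gives
\begin{equation}\label{eq:uniform}
\sum_{x\in Q}v_x(\sigma)\le0 .
\end{equation}
The function $v_Q(C,\cdot)$ is concave as well, and we denote its right derivative by $v_Q'$.
We have $v_Q\ge-\kappa o\sigma$ and $v_Q'\ge-\kappa o$.
Part (i) of the next lemma weighs the excess of the outer points against the deficit of the inner points by the triangle inequality, as is done in \cite{Reddy}.

\begin{lemma}\label{lem:local}
For every nonempty $C\subseteq P$ and every $\sigma\ge0$,
\begin{enumerate}
\item[(i)] $\sum_{x\in Q}\cost(x,C)\,v_x(\sigma)\le(2-\zeta)\,o$;
\item[(ii)] $\sum_{x\in Q}\cost(x,C)\big(1+v_Q(C\cup x,\sigma)-v_Q(C,\sigma)\big)\le(2+2\zeta^2)\,o+v_Q'(C,\sigma)$.
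\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $N=\sum_y\omega(y)$.
Since $b$ has average $o$, we have $\sum_{x\text{ outer}}(b(x)-o)=oN$.
If $N=0$ or $\sigma=0$, all $v_x(\sigma)$ vanish.
Otherwise, let $D^2=\sum_y\omega(y)\,d(y,C)^2/N$.
The inner points contribute exactly $-\kappa\sigma oND^2$ to the sum.
For outer $x$, we have $d(x,C)\le d(y,C)+\|x-y\|$ for all $y$, so Minkowski's inequality with weights $\omega(y)/N$ gives $d(x,C)\le D+\sqrt{\lambda(x)/N}$.
By the Cauchy--Schwarz inequality,
\[
\cost(x,C)\le\Big(1+\frac{\lambda(x)\sigma}{2-2\zeta}\Big)\Big(D^2+\frac{2-2\zeta}{N\sigma}\Big).
\]
Hence the outer points contribute at most $\kappa\sigma oND^2+\kappa(2-2\zeta)o$.
Finally, $\kappa(2-2\zeta)=2/(1+\zeta)\le2-\zeta$.

(ii) Among the functions whose minimum is $v_Q(C,\cdot)$, choose one that has the same value and right derivative as $v_Q(C,\cdot)$ at $\sigma$.
If it is the constant $1$, the bracket in (ii) is at most $v_x(\sigma)$, and we apply (i).
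If it is $v_z$ with $z$ inner, the bracket is at most $1$, so the sum is at most
\[
\cost(Q,z)=o+b(z)=2o+v_z'+(\kappa-1)(o-b(z))\le(2+2\zeta^2)o+v_z' .
\]
Suppose that it is $v_z$ with $z$ outer, so $0\le v_z\le1$.
As $v_x\le0$ for inner $x$, the bracket is at most $1-\omega(x)v_z$, which is nonnegative.
Using $\cost(x,C)\le\|x-z\|^2$, we bound the sum by $o+b(z)-\lambda(z)v_z$.
This is at most $2o+v_z'$, because with $r=\lambda(z)\sigma/(2-2\zeta+\lambda(z)\sigma)$ we have
\[
\frac{v_z'+\lambda(z)v_z}{b(z)-o}=\kappa\big((1-r)^2+(2-2\zeta)r\big)=\kappa\big(1-\zeta^2+(r-\zeta)^2\big)\ge1.\qedhere
\]
\end{proof}

We now run the seeding in continuous time.
The first center is chosen at time $0$.
Afterwards, each point $x$ becomes a center at rate $\cost(x,C)$, where $C$ is the current set of centers.
The sequence of centers has the same law as in Algorithm~\ref{alg:kmp}.
Let $\tau$ be the time at which the $k$-th center is chosen.
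For $T>\tau$, define
\[
\Psi_T=\sum_Q\min\big\{1,\ (T-\tau)\,b_Q(C_0)/2\big\}.
\]
This counts each uncovered cluster once, and each covered cluster according to the quality of its best center.
Excluding the clusters whose term equals $1$ shows that
\begin{equation}\label{eq:settled}
\text{if $\tau\le T/2$ and $\Psi_T\le m$, then $C_0$ is $(m,4m/T)$-settled.}
\end{equation}
Our main structural lemma bounds the exponential moments of $\Psi_T$ by those of twice a Poisson variable with mean $T$.
We derive it from Lemma~\ref{lem:local} in Appendix~\ref{app:moment}.

\begin{lemma}\label{lem:moment}
For all $T>0$ and $q>1$, we have $\E\big[q^{\Psi_T}\mathbf 1_{\tau<T}\big]\le\exp((q^2-1)T)$.
\end{lemma}

The cost of the excluded clusters is bounded by a separate argument.

\begin{lemma}\label{lem:clocks}
Let $x,y\ge0$.
With probability at least $1-2e^{-x}$, every family $\mathcal S$ of clusters that contains all clusters not covered by $C_0$ satisfies
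\[
\tau\sum_{Q\in\mathcal S}\cost(Q,C_0)\le(y+2)|\mathcal S|+2ke^{-y}+4x+2 .
\]
\end{lemma}
\begin{proof}
Take independent exponential variables $E_Q$ of mean $1$, and an independent Poisson process of rate $1$ with arrival times $\Gamma_1<\Gamma_2<\cdots$.
By memorylessness, we may generate the seeding after time $0$ as follows.
An uncovered cluster $Q$ receives a center when the time integral of its cost reaches $E_Q$.
The $j$-th miss happens when the time integral of the total cost of the currently covered clusters reaches $\Gamma_j$.
In both cases, the new center is drawn from the points in question proportionally to cost.

Costs do not increase, so the left-hand side in the lemma is at most the integral of the cost of $\mathcal S$ over $[0,\tau]$.
There are at most $|\mathcal S|$ misses, so this integral is at most
\[
\sum_{Q\in\mathcal S}E_Q+\Gamma_{|\mathcal S|+1}\le y|\mathcal S|+\sum_Q(E_Q-y)^++\Gamma_{|\mathcal S|+1}.
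\]
Since $\E[\exp((E_Q-y)^+/2)]=1+e^{-y}$, the middle term exceeds $2ke^{-y}+2x$ with probability at most $e^{-x}$.
Since $\exp(\Gamma_j/2-j)$ is a supermartingale, with probability at least $1-e^{-x}$ we have $\Gamma_j\le2j+2x$ for all $j$.
\end{proof}

\subsection{One step of \ls}

Consider a step that starts with $C$, samples $p$, and ends with $C'$. Define
\[
\gain=\cost(C)-\cost(C\cup p),\qquad\loss=\cost(C')-\cost(C\cup p).
\]
We first show that when the cost is high, the loss is usually negligible compared with the gain.
The proof uses the swap pairs and the reassignment bound of Kanungo et al.\ \cite{Kanungo}, as do \cite{LS,CGPR,BCLP}.

\begin{lemma}\label{lem:loss}
If $|C|=k$, $\cost(C)=\alpha$ and $0<\delta\le1$, then $\P[\loss>\delta\cdot\gain]\le26/(\delta\sqrt\alpha)$.
\end{lemma}
\begin{proof}
Note that $\alpha\ge1$.
Let $\pi(Q)\in C$ be a center nearest to $\mu_Q$.
If no other cluster has the same image as $Q$, let $c_Q=\pi(Q)$.
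If $j$ clusters remain, they have at most $j/2$ images, so at least $j/2$ centers are not images at all.
Give each remaining cluster one of these as $c_Q$, using each at most twice.
Then $c_Q\ne\pi(Q')$ whenever $Q\ne Q'$.

Assign each point to a nearest center of $C$.
Let $R(c)\ge0$ be the increase in cost when each point assigned to $c$ is reassigned to the $\pi$-image of its own cluster.
By the centroid identity and Minkowski's inequality,
\[
\sum_{c\in C}R(c)=1+\sum_Q|Q|\,d(\mu_Q,C)^2-\alpha\le1+(\sqrt\alpha+1)^2-\alpha\le4\sqrt\alpha .
\]
So the numbers $X_Q=R(c_Q)+2\sqrt\alpha\,o_Q$ sum to at most $10\sqrt\alpha$.

Let $Q$ be the cluster of $p$.
The probability that $\cost(Q,C)<2X_Q/\delta$ is at most $20/(\delta\sqrt\alpha)$.
By Lemma~\ref{lem:outlier}, the probability that $b(p)>\sqrt\alpha\,o_Q$ is at most $6/\sqrt\alpha$.
Suppose that neither happens, so that $\cost(Q,p)\le2\sqrt\alpha\,o_Q$.
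The algorithm has the option of discarding $c_Q$, serving $Q$ from $p$, and reassigning the other points of $c_Q$ by $\pi$.
Hence $\loss\le R(c_Q)+\cost(Q,p)\le X_Q$, while $\gain\ge\cost(Q,C)-X_Q\ge X_Q/\delta$.
\end{proof}

Next, we show that the sample is usually close to a point of the repair set and has many data points around it.

\begin{lemma}\label{lem:landing}
Let $C$ be $(m,A)$-repairable with repair set $S$, and let $0<\delta\le1$ and $f>0$.
Let $p$ be a $D^2$-sample and $D=d(p,C)$.
With probability at least $1-(121A/\delta^2+2mf)/\cost(C)$, the ball $B(p,\delta D/4)$ contains a point of $S$ and at least $f/D^2$ points of $P$.
\end{lemma}
\begin{proof}
For $r\in S$, let $D_r=d(r,C)$ and $P_r=P\cap B(r,\delta D_r/10)$.
A point $x\in P\setminus P_r$ satisfies $d(x,C)\le D_r+\|x-r\|\le11\|x-r\|/\delta$.
So the points outside all $P_r$ cost at most $121A/\delta^2$ in total.

If $p\in P_r$, then $0.9D_r\le D\le1.1D_r$, and hence $P_r\cup r\subseteq B(p,\delta D/4)$.
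The conclusion therefore holds unless $0.81\,|P_r|D_r^2<f$.
In that case, $\cost(P_r,C)\le1.21\,|P_r|D_r^2\le2f$.
\end{proof}

\begin{corollary}\label{cor:step}
Suppose that $|C|=k$, that $C$ is $(m,A)$-repairable with $m\ge1$, and that $\cost(C)\ge\max\{10^3A,\,5\cdot10^4\}$.
Then $\cost(C')\le(1-\frac1{64m})\cost(C)$ with probability at least $1/2$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:landing} with $\delta=1$ and $f=\cost(C)/(16m)$, and Lemma~\ref{lem:loss} with $\delta=1/2$.
Each fails with probability at most $1/4$.
Inserting $p$ saves at least $(\frac9{16}-\frac1{16})D^2$ on each point of $B(p,D/4)$.
So if neither fails, $\gain\ge f/2$ and $\gain-\loss\ge f/4$.
\end{proof}

\subsection{Many steps of \ls}

Iterating Corollary~\ref{cor:step} gives the decrease that we need for typical outcomes of the seeding.

\begin{lemma}\label{lem:decay}
Start from $k$ centers $C$ that are $(m,25)$-repairable, where $m\ge1$.
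With probability at least $1-\exp(-\min\{m,n\}/32)$, the cost after $n$ steps is at most
\[
\max\big\{5\cdot10^4,\ (1+n/m)^{-1/256}\cost(C)\big\}.
\]
\end{lemma}
\begin{proof}
Call step $j=0,\dots,n-1$ successful if it starts with cost below $5\cdot10^4$ or multiplies the cost by at most $1-\frac1{64(m+j)}$.
By Observation~\ref{obs:repair} and Corollary~\ref{cor:step}, this has probability at least $1/2$ given the past.
Give step $j$ the weight $m/(m+j)\le1$.
The total weight is at least $m\ln(1+n/m)\ge\min\{m,n\}/2$.
By the Chernoff bound, the successful steps carry at least a quarter of the total weight with the stated probability.
\end{proof}

After an unlucky seeding, we need a much faster decrease.
The obstacle is that a later swap may undo the progress made by an earlier one.
We show that this is rare, because a well-placed center is unlikely to get a close neighbor, and without one it is expensive to discard.

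\begin{lemma}\label{lem:phase}
Let $0<\delta\le1/100$ and $\alpha\ge\delta^{-15}$, and let $m\ge1$ be an integer.
Start from $k$ centers that have cost at most $\alpha$ and are $(m,\delta^5\alpha)$-repairable.
With probability at least $1-(600\delta)^m$, the cost after $6m$ steps is at most $\delta\alpha$.
\end{lemma}
\begin{proof}
We follow the process for $6m$ steps, stopping early if the cost is at most $\delta\alpha$.
We maintain a set $S$, which is initially the repair set, and we label the steps good or bad as they happen.
After a bad step, the discarded center is added to $S$.
A center inserted by a good step is called good; repeated insertions of one point count as different centers.
For an inserted center $p$, let $D_p$ be its distance to the centers present just before its insertion.
Put $f=\delta^2\alpha/m$.
A step with sample $p$ is \emph{good} if
\begin{enumerate}
\item[(G1)] $\loss\le\delta^5\gain/2$;
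\item[(G2)] $B(p,\delta D_p/4)$ contains a point of $S$ and at least $f/D_p^2$ points of $P$;
\item[(G3)] $p\notin B(c,2\delta D_c)$ for every good center $c$ that is currently present.
\end{enumerate}

\paragraph{Bad steps are unlikely.}
By (G1), the good steps have total gain at most $2\alpha$ and total loss at most $\delta^5\alpha$.
For the current centers $C$, the quantity $\cost(C\cup S)$ does not increase in a bad step.
In a good step it increases by at most the loss, as one sees point by point.
So we always have $\cost(C\cup S)\le2\delta^5\alpha$ and $|S|\le7m$.
Since $\cost(C)>\delta\alpha\ge\delta^{-14}$, Lemma~\ref{lem:loss} shows that (G1) fails with probability at most $52\delta^2\le\delta$.
Lemma~\ref{lem:landing} shows that (G2) fails with probability at most $242\delta^2+14\delta\le17\delta$.

For (G3), let $c$ be a good center that is present.
Its insertion saved at least $(1-4\delta)D_c^2\ge D_c^2/2$ on each point of $B(c,2\delta D_c)$, and each such point now costs at most $4\delta^2D_c^2$.
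So the cost of this ball is at most $8\delta^2$ times the gain of $c$.
All these balls together cost at most $16\delta^2\alpha$, and (G3) fails with probability at most $16\delta$.
Hence each step is bad with probability at most $34\delta$ given the past.
The probability of $m$ or more bad steps is at most $(6e\cdot34\delta)^m\le(600\delta)^m$.

\paragraph{There are few good steps.}
For a good center $c$, let $B_c=B(c,\delta D_c)$.
If $c$ is present when another good center $c'$ is inserted, then $\|c-c'\|>2\delta D_c$ and $\|c-c'\|\ge D_{c'}$.
Thus the balls of good centers that are present at the same time are disjoint.
Let $g$ be the number of bad steps. We count the good centers according to their fate.
\begin{itemize}
\item At most $m+g$ are present at the end, since their balls contain distinct points of $S$.
\item At most $g$ are discarded in bad steps.
\item At most $g$ are discarded in a good step while their ball contains another center (the new sample included).
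Indeed, another center in $B_c$ was inserted after $c$, and by (G3) in a bad step.
By disjointness, each bad step accounts for at most one $c$.
\item At most $m$ are discarded in a good step while their ball contains no other center.
Indeed, discarding such a $c$ raises the cost of each point of $B(c,\delta D_c/4)$ by at least $\delta^2D_c^2/2$.
By (G2), the loss is at least $\delta^2f/2=\delta^4\alpha/(2m)$, so this happens at most $2\delta m$ times.
\end{itemize}
The total number of steps is therefore at most $2m+4g$.
If $g<m$, this is less than $6m$, so we stopped early.
\end{proof}

In Appendix~\ref{app:coarse}, we apply Lemma~\ref{lem:phase} on a doubly exponential sequence of cost scales.
This gives the tail bound up to a constant factor in the ratio.

\begin{proposition}\label{prop:coarse}
There are constants $t_0\ge2$, $\ell_0$ and $c_1>0$ such that for all $k\ge1$, $\ell\ge\ell_0$ and $t\ge t_0$,
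\[
\P\big[\cost(C_\ell)>t\ln(e+k/\ell)\big]\le t^{-c_1\ell}.
\]
\end{proposition}

To remove the constant factor, we distinguish two cases.
If $\tau$ is much smaller than $\ell$, a small fraction of the steps reaches the bound of Proposition~\ref{prop:coarse}, and by Lemma~\ref{lem:decay} the remaining steps gain a large constant factor.
Otherwise, Lemmas~\ref{lem:moment} and~\ref{lem:clocks} bound $\cost(C_0)$ with the right leading constant.
Appendix~\ref{app:tail} proves Theorem~\ref{thm:main}(b) in this way, and Appendix~\ref{app:mean} proves Theorem~\ref{thm:main}(a).
Theorem~\ref{thm:lower} is proved in Appendix~\ref{app:lower}.

\subsection{Concluding remarks}

\paragraph{Oversampling}
Suppose that no center is ever discarded, and stop if the cost reaches zero.
Then $\loss=0$ in every step, so the conclusion of Lemma~\ref{lem:loss} holds trivially.
That lemma is the only place where the analysis of the additional steps uses $|C|=k$ or the rule for discarding.
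Elsewhere we use only that a step inserts a $D^2$-sample, discards at most one center, and does not increase the cost.
The lower bound uses only that a step inserts at most one point of $P$.
This proves Corollary~\ref{cor:over}.

\paragraph{The additive constant}
Our additive constants are large, and we have not optimized them.
In particular, for oversampling the bound of \cite{KN} is numerically better unless $k/\ell$ is very large.
Our results also do not determine the limiting ratio of \ls{} as $\ell/k\to\infty$.

\appendix
\section{Missing proofs}\label{app}

\subsection{Concentration Inequalities}

We use the following standard facts.
\begin{itemize}
\item (Chernoff bound.) Let $X$ be a Poisson variable or a sum of independent $[0,1]$-valued variables. Then $\P[X\le\E X-s]\le\exp(-s^2/(2\E X))$ for $s\ge0$.
Events that each have probability at least $1/2$ given the past can be coupled to dominate independent fair coins.
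\item If each of $n$ events has probability at most $p$ given the past, then $m$ or more of them occur with probability at most $\binom nmp^m\le(enp/m)^m$.
\item A nonnegative supermartingale that starts at $1$ ever reaches $e^x$ with probability at most $e^{-x}$.
\item A binomial or Poisson variable with integer mean is at least its mean with probability at least $1/2$.
\end{itemize}

\subsection{Proof of Lemma~\ref{lem:moment}}\label{app:moment}

Take $\zeta=0$ and $\gamma=q-1$.
We follow the seeding until time $\min\{\tau,T\}$, and denote by $s$ the time left until $T$.
For a cluster $Q$ with $o=o_Q$, let
\[
\sigma(s)=\frac{1-e^{-q\gamma os}}{\gamma o},\qquad
V=1+\gamma\,v_Q(C,\sigma(s)),\qquad
F=e^{(q^2-1)os},\qquad
Z_Q=q^{|C\cap Q|-1}\,VF,
\]
with $\sigma(s)=qs$ if $o=0$.
Then $\sigma'=q(1-\gamma o\sigma)$ and $0<1-\gamma o\sigma\le V\le q$.
Let $Z=\prod_QZ_Q$, and abbreviate $v_Q$ and $v_Q'$ to $v$ and $v'$.

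\paragraph{$Z$ is a supermartingale.}
Suppose that $x\in Q$ becomes a center and changes $v$ by $\Delta_x\le0$.
Then $Z_Q$ changes by $Z_Q/V$ times
\[
q(V+\gamma\Delta_x)-V=\gamma(V+q\Delta_x)\le\gamma V(1+\Delta_x).
\]
By Lemma~\ref{lem:local}(ii), the jumps contribute at most $\gamma(2o+v')Z_Q$ to the drift of $Z_Q$.
Between jumps, $Z_Q$ is Lipschitz in time, with derivative $-(\gamma v'\sigma'/V+(q^2-1)o)Z_Q$ almost everywhere.
As $q^2-1=2\gamma+\gamma^2$, the total drift is nonpositive provided that
\[
v'\,(V-\sigma')\le\gamma oV .
\]
If $v'\ge0$, this follows from $V-\sigma'\le q\gamma o\sigma$, from $\sigma v'\le v$ (concavity), and from $qv\le V$.
If $v'<0$, it follows from $-v'\le o$ and $\sigma'\le qV$.
Since $Z_Q$ depends on $C$ only through $C\cap Q$, no two factors jump together, so $Z$ also has nonpositive drift.

Before the first center is chosen, every cluster has $V=q$, and $Z=e^{(q^2-1)T}$.
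A first center $x\in Q$ multiplies $Z$ by at most $1+\gamma v_x(\sigma(T))$.
Given its cluster, $x$ is uniform, so this factor has mean at most $1$ by \eqref{eq:uniform}.
By optional stopping, the expectation of $Z$ at time $\min\{\tau,T\}$ is at most $e^{(q^2-1)T}$.

\paragraph{The final value.}
We claim that $VF\ge1+\gamma\min\{1,\,s\,b_Q(C)/2\}$ for $s>0$.
This is clear if $v=1$.
Otherwise, $v=v_z(\sigma)$ for some $z\in C\cap Q$, and $b(z)\ge b_Q(C)$.
If $z$ is inner, then $VF\ge e^{-q\gamma os}F=e^{\gamma os}\ge1+\gamma s\,b(z)$.

Let $z$ be outer.
We have $F\sigma\ge e^{q\gamma os}\sigma\ge s$, and $v_z$ is concave and increasing with $v_z(0)=0$.
So $Fv_z(\sigma)\ge v_z(F\sigma)\ge v_z(s)$.
Together with $F\ge1+2\gamma os$, this gives $VF\ge1+\gamma(2os+v_z(s))$.
Put $g=(b(z)-o)s$.
By \eqref{eq:centroid}, $\lambda(z)s\le2os+g$, and therefore
\[
v_z(s)\ge\frac g{1+os+g/2}\ge\frac{\min\{g,2\}}{2+os}\ge\min\{1,g/2\}-\frac{os}2\ge\min\{1,\,s\,b(z)/2\}-os .
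\]
This proves the claim.

At time $\tau$ we have $\sum_Q(|C\cap Q|-1)=0$.
Since $1+\gamma\theta\ge q^\theta$ for $\theta\in[0,1]$, the claim gives $Z\ge q^{\Psi_T}$ at time $\tau$ whenever $\tau<T$. \qed

\subsection{Proof of Proposition~\ref{prop:coarse}}\label{app:coarse}

We first show that the solution stays settled as long as its cost is high.
The second half of the proof is the counting argument of \cite{CGPR}.

\begin{lemma}\label{lem:stay}
Let $\beta$ be at least a sufficiently large constant, and let $m\ge1$ be an integer.
With probability at least $1-\beta^{-m/4}-(33\ell/(\beta m))^m$, for every $0\le i\le\ell$, either $\cost(C_i)\le\beta^2\ln(e+k/m)$ or $C_i$ is $(2m,5\beta)$-settled.
\end{lemma}
\begin{proof}
Let $y=\ln(e+k/m)$, and let $n_j=2^jm$ and $T_j=n_j/\beta$ for $j\ge0$.
Lemma~\ref{lem:moment} with $q=\sqrt\beta$ gives $\P[\tau<T_j,\ \Psi_{T_j}>n_j]\le(e/\sqrt\beta)^{n_j}$.
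Lemma~\ref{lem:clocks} with this $y$ and $x=n_j\ln\beta$ fails with probability at most $2\beta^{-n_j}$.
For large $\beta$, these probabilities sum over all $j$ to at most $\beta^{-m/4}$.
Assume that none of these failures occurs.

If $\tau>T_0/2$, choose $j\ge1$ with $T_j/4<\tau\le T_j/2$.
By \eqref{eq:settled}, $C_0$ is $(n_j,4\beta)$-settled.
Applying Lemma~\ref{lem:clocks} to the excluded clusters gives
\[
\cost(C_0)\le1+4\beta+4\beta(y+6+4\ln\beta)\le\beta^2y,
\]
and we are done.

If $\tau\le T_0/2$, then $C_0$ is $(m,4\beta)$-settled.
Let $\theta_Q=\beta o_Q$ for the excluded clusters and $\theta_Q=\max\{\beta o_Q,b_Q(C_0)\}$ for the others, so that $\sum_Q\theta_Q\le5\beta$.
Call $Q$ \emph{open} if $b_Q(C)>\theta_Q$ for the current centers $C$.
Initially, at most $m$ clusters are open, and discarding a center opens at most one cluster.
Consider a step that starts with cost above $\beta^2$.
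Its sample $p$ lies in an open cluster $Q$ and has $b(p)\le\beta o_Q$, except with probability at most
\[
\frac{5\beta+1}{\beta^2}+\frac2\beta+\frac4{\beta^2}\le\frac{12}\beta,
\]
by \eqref{eq:centroid} and Lemma~\ref{lem:outlier}.
Such a sample closes $Q$, so the step does not increase the number of open clusters.
The probability of $m$ or more exceptions in $\ell$ steps is at most $(33\ell/(\beta m))^m$.
With fewer exceptions, at most $2m$ clusters are open as long as the cost exceeds $\beta^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coarse}]
Let $\Lambda=\ln(e+k/\ell)$, $r=15/14$, $J=\lceil\log_r\ell\rceil$ and $z_j=t^{\,r^j}$.
For $1\le j\le J$, put
\[
\delta_j=z_j^{-1/15},\qquad\beta_j=z_j^{1/4},\qquad m_j=\lceil\ell/(200r^j)\rceil .
\]
Then $\delta_jz_j=z_{j-1}$ and $1\le\ell/m_j\le200\ln z_j$.
Divide the local search into consecutive phases $j=J,J-1,\dots,1$, where phase $j$ has $12m_j$ steps.
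This uses at most $0.84\ell+12J\le\ell$ steps if $\ell_0$ is large.
By Lemma~\ref{lem:av} and Markov's inequality, $\cost(C_0)\le z_J\Lambda$ except with probability at most $8(3+\ln\ell)\,t^{-\ell}$.

Say that phase $j$ \emph{fails} if it starts with cost at most $z_j\Lambda$ and ends with cost above $z_{j-1}\Lambda$.
If $t_0$ is large, then $\delta_j\le1/100$, and
\[
\beta_j^2\ln(e+k/m_j)\le z_j^{1/2}\Lambda\,\ell/m_j\le z_{j-1}\Lambda,\qquad5\beta_j+1\le\delta_j^5z_j\Lambda .
\]
So, outside the failure event of Lemma~\ref{lem:stay} for $\beta_j$ and $m_j$, the solution at the start of phase $j$ either has cost at most $z_{j-1}\Lambda$ or is $(2m_j,\delta_j^5z_j\Lambda)$-repairable.
In the latter case we use Lemma~\ref{lem:phase} with $\delta=\delta_j$ and $\alpha=z_j\Lambda$.
For large $t_0$, phase $j$ therefore fails with probability at most
\[
z_j^{-m_j/16}+\big(6600\,z_j^{-1/4}\ln z_j\big)^{m_j}+\big(600\,z_j^{-1/15}\big)^{2m_j}\le3z_j^{-m_j/16}\le3t^{-\ell/3200}.
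\]
As $z_0=t$, we get $\P[\cost(C_\ell)>t\Lambda]\le8(3+\ln\ell)\,t^{-\ell}+3J\,t^{-\ell/3200}$.
This is at most $t^{-\ell/6400}$ if $\ell_0$ is large.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(b)}\label{app:tail}

Let $p(t)=\P[\cost(C_\ell)>t(2w+10^5)]$.
It suffices to find constants $K$ and $c_2>0$ such that
\begin{equation}\label{eq:goal}
p(t)\le K\ell^2\,t^{-c_2\ell}\qquad\text{for all }t\ge1,
\end{equation}
because then $p(t)\le p(t)^{1/r}\le2\ell\,t^{-c_2\ell/r}$ for $r=\max\{2,\log_2K\}$.
We will use that $\ln(e+k/\ell)=\ln(e+we^w)\le2w+1$.

If $\ell$ is bounded by a constant, Lemma~\ref{lem:av} and Markov's inequality give $p(t)=O(1/t)$, which implies \eqref{eq:goal}.
So assume that $\ell$ is sufficiently large.
For $t\ge t_0$, we use Proposition~\ref{prop:coarse}.
The range $2\le t\le t_0$ follows from the case $t=2$ by decreasing $c_2$, and for $t\le1+1/\ell$ the bound is trivial.
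It remains to treat $t=1+\rho$ with $1/\ell\le\rho\le1$.

Fix constants $\eta\in(0,1/100]$ and then $\xi\in(0,\eta]$ so small that
\begin{equation}\label{eq:constants}
t_0\big(2+\ln(1/\eta)\big)(78\eta)^{1/256}\le1,\qquad
(1+\xi z)^2\le(1+z/12)^{1/512}\quad\text{for }0\le z\le1/\eta .
\end{equation}
We may assume $\eta\ell\ge\ell_0$ and $\xi\ell\ge3$.
Let $L=w+2$.
For each integer $T\ge\eta\ell$, put $\delta_T=\rho+\xi\ell/T\le2$ and $y_T=w+\ln^+(L\ell/T)$.
Since $ke^{-w}=\ell w$, we have $ke^{-y_T}\le T$.
We use three events.
\begin{enumerate}
\item[(I)] For every integer $T\ge\eta\ell$ with $T>\tau$, we have $\Psi_T\le2T(1+\delta_T)$.
\item[(II)] For every integer $T\ge\eta\ell$, the conclusion of Lemma~\ref{lem:clocks} holds with $x=T$ and $y=y_T$.
\item[(III)] $\cost(C_{\lceil\eta\ell\rceil})\le t_0\ln(e+k/(\eta\ell))$.
\end{enumerate}
By Lemma~\ref{lem:moment} with $q^2=1+\delta_T$, a given $T$ violates (I) with probability at most
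\[
\exp\big(T\delta_T-T(1+\delta_T)\ln(1+\delta_T)\big)\le e^{-T\delta_T^2/4}\le e^{-T\rho^2/4}\,e^{-\xi\rho\ell/2}.
\]
Summing over $T$, we see that (I) fails with probability at most $4\rho^{-2}e^{-\xi\rho\ell/2}\le4\ell^2t^{-\xi\ell/2}$.
Events (II) and (III) fail with probability $e^{-\Omega(\ell)}$, by Lemma~\ref{lem:clocks} and Proposition~\ref{prop:coarse}.
So does each of the two applications of Lemma~\ref{lem:decay} below, which we make conditionally on the history up to their first step.
Since $t\le2$, the total is within \eqref{eq:goal}.
We now assume that nothing fails and bound $\cost(C_\ell)$.

Let $T=\lceil(1+2/L)\max\{\tau,\eta\ell\}\rceil$, so that $\tau<T\le3\max\{\tau,\eta\ell\}$.
By (I), $\Psi_{2T}\le12T$.
By \eqref{eq:settled} and Observation~\ref{obs:repair}, $C_0$ is $(12T,25)$-repairable.

\paragraph{Case (1):} $\tau\le\eta\ell$.

The set $C_{\lceil\eta\ell\rceil}$ is $(39\eta\ell,25)$-repairable, and by (III) its cost is at most $t_0(2+\ln(1/\eta))L$.
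At least $\ell/2$ steps remain.
By Lemma~\ref{lem:decay} and \eqref{eq:constants}, $\cost(C_\ell)\le\max\{5\cdot10^4,L\}\le2w+10^5$.

\paragraph{Case (2):} $\tau>\eta\ell$.

Let $\mathcal S$ consist of the clusters whose term in $\Psi_T$ equals $1$.
Since $T-\tau\ge2\tau/L$, the other clusters cost at most $1+L(\Psi_T-|\mathcal S|)/\tau$ together.
By (II), the clusters of $\mathcal S$ cost at most $((y_T+2)|\mathcal S|+8T)/\tau$.
As $y_T+2\ge L$ and $T\le3\tau$, we obtain
\[
\cost(C_0)\le25+(y_T+2)\,\Psi_T/\tau .
\]
Put $z=\ell/T$ and $s=\ln(1+z/12)$.
From $1/\tau\le3/T\le\xi z$ we get $T/\tau\le(1+2/L)(1+\xi z)$.
Also, $1+\delta_T\le t(1+\xi z)$.
So (I) and \eqref{eq:constants} give
\[
\Psi_T/\tau\le2t\,(1+2/L)\,e^{s/512}.
\]
Next, $z\le12se^s$, so $\ln^+(Lz)\le s+\ln6144+Ls/512$. Hence
\[
y_T+2=L+\ln^+(Lz)\le(L+512)(1+s/512)\le(L+512)\,e^{s/512}.
\]
Finally, for $m=12T$ and $n=\ell$, the factor in Lemma~\ref{lem:decay} is exactly $e^{-s/256}$. Thus
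\[
\cost(C_\ell)\le\max\big\{5\cdot10^4,\ 25+2t(1+2/L)(L+512)\big\}\le t\,(2w+10^5).
\]
This completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:main}(a)}\label{app:mean}

By Lemma~\ref{lem:av}, we may assume that $k$ is sufficiently large; in particular, $w\le\ln k$.
If $\ell>\ln^2k$, integrating part (b) gives
\[
\E[\cost(C_\ell)]\le(2w+10^5)\,(2\ell)^{1/(c_0\ell)}\Big(1+\frac1{c_0\ell-1}\Big)=(2w+10^5)\Big(1+O\Big(\frac{\ln\ell}\ell\Big)\Big),
\]
which is $2w+O(1)$ because $w\le\sqrt\ell$.
From now on, let $\ell\le\ln^2k$.

At any point of the seeding, let $u$ be the number of uncovered clusters and $M$ the number of misses.
Then $M\le u$, with equality exactly at the end.
Let $H$ and $U$ be the total costs of the covered and the uncovered clusters.
Let $a=U/u$, or $a=0$ if $u=0$; note that $a>0$ if $u>0$.
Let $o_{\rm un}$ be the sum of $o_Q$ over the uncovered clusters, and put $\widetilde H=H+8o_{\rm un}$.
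By Lemma~\ref{lem:av}, $\widetilde H$ does not increase in expectation, even given the cluster of the next center.
By \eqref{eq:centroid}, its mean after the first center is at most $8$.
Hence $\E[H]\le8$ at the end.

\paragraph{The effect of the local search.}
Consider the values at the end of the seeding, and let $A=5\cdot10^4(H+1)$.
All of $C_0,\dots,C_\ell$ are $(M+\ell,H+1)$-repairable.
By Corollary~\ref{cor:step}, each step multiplies $(\cost(C_i)-A)^+$ by at most $1-\frac1{128(M+\ell)}$ in expectation.
Initially, this quantity is at most $U=aM$. Therefore
\begin{equation}\label{eq:lsmean}
\E[\cost(C_\ell)\mid C_0]\le A+aM\Big(1-\frac\ell{256(M+\ell)}\Big)\le A+a\Big(M-\frac{\min\{M,\ell\}}{512}\Big).
\end{equation}

\paragraph{Parameters.}
With empty sums equal to zero, define
\[
m=\Big\lceil\frac{\ell\ln k}{10^4}\Big\rceil,\quad
h_0=\sum_{j=m}^{k-2}\frac1j,\quad
J(i)=\sum_{j=i+1}^m\frac1j,\quad
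\zeta=\frac{8J(0)}{h_0},\quad
\varphi(M)=M-\frac2{h_0}\sum_{i=0}^{M-1}J(i).
\]
For large $k$, we have $h_0\ge\frac12\ln k$, $m\le\ell\ln k/5000$ and $J(0)=O(\ln\ln k)$.
So $\zeta\le1/128$ and $\zeta^2h_0\le1$.
The increments of $\varphi$ lie in $[1-\frac1{512},1]$.
Since $\sum_{i\ge0}J(i)=m$, we also have $M-\varphi(M)\le2m/h_0\le\ell/512$.
Thus the right-hand side of \eqref{eq:lsmean} is at most $A+a\varphi(M)$.
Moreover, $w=\ln(k/\ell)-\ln w\ge\ln(k/\ell)-\ln\ln k$, so $h_0\le\ln(k/m)+1\le w+11$.
As $\E[A]=O(1)$, it remains to prove that, at the end of the seeding,
\begin{equation}\label{eq:seedmean}
\E[a\varphi(M)]\le(2+2\zeta^2)\,h_0 .
\end{equation}
We use one potential while $u>m$ and another afterwards.
The \emph{drift} of a quantity will mean its expected change in the next seeding step, multiplied by $\cost(C)$.
In other words, each possible sample $p$ has weight $\cost(p,C)$.

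\paragraph{First stage: $u>m$.}
Let $h=\sum_{j=m}^{u-1}1/j$, and use the functions $v_Q$ with the above $\zeta$ to define
\begin{align*}
\Theta(C;a,h)&=a\varphi(M)+\sum_{Q\text{ covered}}a\,v_Q(C,h/a)+(2+2\zeta^2)h,\\
\Phi&=\Theta(C;a,h)+\widetilde H\,J(M)\,(1-h/h_0).
\end{align*}
For covered $Q$, the function $v_Q(C,\cdot)$ is concave and vanishes at $0$.
So for fixed $C$, the function $\Theta$ is concave in $(a,h)$ and nondecreasing in $a$.
It lies below a plane through its current value, with nonnegative slope in $a$ and slope $2+2\zeta^2+\sum_{Q\text{ covered}}v_Q'(C,h/a)$ in $h$.
We write the latter slope as $G+(2+2\zeta^2)o_{\rm un}$, where
\[
G=\sum_{Q\text{ covered}}\big((2+2\zeta^2)o_Q+v_Q'(C,h/a)\big)\ge0 .
\]

We claim that $\Phi$ has nonpositive drift.
Let $\bar a=U/(u-1)$, so that $a\le\bar a\le2a$.
If $p$ is a miss, put $(a_p,h_p)=(a,h)$.
If $p$ lies in an uncovered cluster $Q$, put
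\[
a_p=\frac{U-\cost(Q,C)}{u-1}\le\bar a,\qquad h_p=h-\frac1{u-1}.
\]
After $p$ is inserted, the new value of $h$ is $h_p$, and the new value of $a$ is at most $a_p$.
So the new value of $\Theta$ is at most $\Theta(C\cup p;a_p,h_p)$.
We bound the drift in three parts.
\begin{enumerate}
\item \emph{Replacing $(a,h)$ by $(a_p,h_p)$, with $C$ fixed.}
We have $\sum_p\cost(p,C)(h_p-h)=-\bar a$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:avg}
\sum_p\cost(p,C)(a_p-a)=\frac1{u-1}\Big(\frac{U^2}u-\sum_{Q\text{ uncovered}}\cost(Q,C)^2\Big)\le0 .
\end{equation}
By the supporting plane, this part is at most $-\bar aG-2\bar a\,o_{\rm un}$.

\item \emph{Replacing $C$ by $C\cup p$, with $(a_p,h_p)$ fixed.}
A miss raises $\varphi(M)$ by $1-2J(M)/h_0$.
So by Lemma~\ref{lem:local}(ii), the misses contribute at most $aG-2aHJ(M)/h_0$.
A point $p$ of an uncovered cluster $Q$ adds a term of at most $a_pv_p(h_p/a_p)$.
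The pair $(a_p,h_p)$ is the same for all $p\in Q$, so by Lemma~\ref{lem:local}(i), $Q$ contributes at most $\bar a(2-\zeta)o_Q$.
In total, this part is at most $\bar aG-\bar aHJ(M)/h_0+(2-\zeta)\bar a\,o_{\rm un}$.

\item \emph{The last term of $\Phi$.}
A miss does not increase it.
Given that $p$ lies in a particular uncovered cluster, $\widetilde H$ does not increase in expectation, and $1-h/h_0$ grows by $1/((u-1)h_0)$.
So this part is at most $\bar a\widetilde HJ(M)/h_0\le\bar aHJ(M)/h_0+\zeta\bar a\,o_{\rm un}$.
\end{enumerate}
The three bounds sum to zero, which proves the claim.

After the first center $z\in Q$, we have $M=0$ and $h=h_0$.
So $\Phi\le\kappa(b(z)-o_Q)h_0+(2+2\zeta^2)h_0$, which has mean $(2+2\zeta^2)h_0$.
The first stage lasts until $u=m$ or the seeding ends.
Since $v_Q(C,\sigma)\ge-\kappa o_Q\sigma$, we always have $\Theta\ge a\varphi(M)$.
Therefore, at the end of the first stage, $\Phi$ is at least
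\[
\Phi^*=a\varphi(M)+\widetilde H\sum_{j=M+1}^u\frac1j .
\]
Indeed, either $u=m$ and $h=0$, or $M=u$ and the sum is empty.

\paragraph{Second stage: $M<u\le m$.}
We show that $\Phi^*$ has nonpositive drift.
A miss raises $\Phi^*$ by at most $a$, so the misses contribute at most $aH$.
The other samples have total weight $U$ and leave $M$ unchanged.
They do not raise $a$ on average, by \eqref{eq:avg} if $u>1$ and trivially if $u=1$.
They do not raise $\widetilde H$ on average either, and they remove the term $1/u$ from the sum.
So they contribute at most $-U\widetilde H/u\le-aH$.
At the end of the seeding, $\Phi^*=a\varphi(M)$, and \eqref{eq:seedmean} follows. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

We may assume $w>5$.
The input consists of one large simplex and $k-1$ isolated points.
Inputs of this kind are used in \cite{Reddy,KN}, and for oversampling the bound in expectation is due to \cite{KN}.

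Let $a>0$, let $n$ be large, and take orthonormal vectors $\mathbf e_0,\dots,\mathbf e_{k-1},\mathbf f_1,\dots,\mathbf f_n$.
The isolated points are $\sqrt{a/2}\,\mathbf e_i$ for $1\le i<k$, and the simplex points are $\sqrt{a/2-1/n}\,\mathbf e_0+\mathbf f_j/\sqrt n$ for $1\le j\le n$.
Two simplex points have squared distance $2/n$, and all other pairs have squared distance $a$.
Thus $0<\OPT\le1$.
If the seeding omits $M$ isolated points, then $C_\ell$ omits at least $M-\ell$ of them, so
\[
\cost(C_\ell)/\OPT\ge a\,(M-\ell).
\]

As $n\to\infty$, the first center lies in the simplex with probability tending to one, and the cost of the simplex then tends to $2$ throughout the seeding.
So the law of $M$ converges to its law in the following process: misses arrive at rate $2$, each isolated point is independently chosen at rate $a$, and we stop after $k-1$ events.
We analyze this process; the slack in our constants allows us to take $n$ finite afterwards.

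Let the clocks run without stopping until a fixed time $T$.
The number $X$ of misses is Poisson with mean $2T$.
The number $Y$ of isolated points not yet chosen is binomial with parameters $k-1$ and $e^{-aT}$, and is independent of $X$.
If the seeding ends before $T$, then $M\ge Y$.
Otherwise $M\ge X$, because $M$ equals the final number of misses.
Hence $M\ge\min\{X,Y\}$.

\paragraph{Part (a).}
Take $a=1/\ell$ and $T=\ell(w-3)$.
Then $\E X=2\ell(w-3)$ and $\E Y=(k-1)e^{3-w}\ge10\ell w$.
By the Chernoff bound, $\P[Y<5\ell w]\le e^{-\ell w}$ and $\P[X<\E X-2\ell]\le e^{-\ell/w}$.
So $a(M-\ell)\ge2w-9$ with probability at least $1-2e^{-\ell/w}$.
Further, $\E[(X-5\ell w)^+]\le\mathrm{Var}(X)/(3\ell w)\le1$.
Thus $\E M\ge(1-e^{-\ell w})(\E X-1)\ge\E X-2$, and $\E[a(M-\ell)]\ge2w-9$.

\paragraph{Part (b).}
We will choose an integer $2\le\nu\le w+2$ and a number $\theta\ge1$.
Put $u=\nu\ell$ and $T=u/(2\theta)$, and define $a$ by $\E Y=u$.
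Then $aT=\ln((k-1)/u)\ge w-1$.
So, with probability at least $\frac12\P[X\ge u]$,
\begin{equation}\label{eq:lower}
a(M-\ell)\ge a(u-\ell)\ge2\theta\,(1-1/\nu)\,(w-1).
\end{equation}
In each of the following cases, the right-hand side is at least $t(2w-10)$.
\begin{itemize}
\item If $t\le1+1/w$, take $\nu=\lceil w\rceil$ and $\theta=1$. Then $\P[X\ge u]\ge1/2$.
\item If $1+1/w<t<2$, take $\nu=1+\lceil1/(t-1)\rceil\le3/(t-1)$ and $\theta=t^2$.
The density of the Poisson law of mean $u$ with respect to the law of $X$ has second moment $\exp(u(\theta-1)^2/\theta)$.
By the Cauchy--Schwarz inequality,
\[
\P[X\ge u]\ge\tfrac14e^{-u(\theta-1)^2/\theta}\ge\tfrac14e^{-12\ell(t-1)}\ge\tfrac14t^{-18\ell}.
\]
\item If $t\ge2$, take $\nu=2$ and $\theta=2t$. Then $\P[X=2\ell]\ge e^{-\ell/t}(2t)^{-2\ell}\ge t^{-5\ell}$.
\end{itemize}
Hence \eqref{eq:lower} holds with probability at least $t^{-18\ell}/8$ in the limiting process, and with probability at least $t^{-18\ell}/10$ for large $n$. \qed

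\end{document}
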